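\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\up}{\textup}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\eps}{\varepsilon}
\def\ra{\rightarrow}

\begin{document}
\title[Zero-one laws and forbidden tournaments]{Zero-one laws and typical structure for oriented graphs with forbidden tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherlin asked which finitely constrained amalgamation classes obey a first order zero-one law. We answer this question for the classes that give rise to the Henson digraphs, namely the oriented graphs omitting a given set of tournaments. Exactly one of these continuum many classes fails the zero-one law: the class omitting only the cyclic triangle. There even the convergence law fails, and the almost sure theory is undecidable. In every other case we determine the typical structure and the almost sure theory. In particular, if $H$ is any tournament on $h\geq 3$ vertices other than the cyclic triangle, then almost all $H$-free oriented graphs are $(h-1)$-partite.
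\end{abstract}
\maketitle

The \emph{zero-one law} of Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and Fagin \cite{fag} states that a first order property holds either in almost all finite graphs or in almost none. The law survives when a clique is forbidden. Extending work of Erd\H{o}s, Kleitman and Rothschild \cite{EKR}, Kolaitis, Pr\"omel and Rothschild \cite{KPR} showed that almost all $K_{r+1}$-free graphs are $r$-partite, and deduced a zero-one law for these graphs.

The directed setting is much richer. For any set $\cF$ of finite tournaments, the finite $\cF$-free oriented graphs form an amalgamation class $\Forb(\cF)$, and Henson \cite{hen} showed that continuum many classes arise in this way. Their Fra\"{\i}ss\'e limits, the \emph{Henson digraphs}, are the one uncountable family in Cherlin's classification of homogeneous oriented graphs \cite{che}. In that work Cherlin asked which amalgamation classes with finitely many constraints have a zero-one law, and what their limit theories are (see \cite[p.~16]{che} and the account in \cite{BJ}). He also made conjectures on the typical structure in the two smallest cases, the transitive triangle $\bT_3$ and the cyclic triangle $\bC_3$.

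The closest earlier work is that of K\"uhn, Osthus, Townsend and Zhao \cite{KOTZ}, who resolved these conjectures. They proved that almost all oriented graphs omitting the transitive tournament $\bT_{r+1}$ are $r$-partite, and that almost all $\bC_3$-free oriented graphs are within $o(n^2)$ arcs of being acyclic, without being acyclic. On the logical side, Bodirsky and Jahel \cite{BJ} studied digraphs with forbidden homomorphisms. They found a $25$-vertex oriented graph $D$ such that the digraphs homomorphic to $D$ have no convergence law, and they point out how little is known for finite sets of forbidden digraphs.

In this article we settle Cherlin's question for all Henson digraphs, finitely constrained or not. Let $\cF$ be a nonempty set of finite tournaments, each with at least three vertices. Exactly one of the following cases applies.
\begin{enumerate}
\item Some member of $\cF$ of least order $h$ is different from $\bC_3$. We show that almost all members of $\Forb(\cF)$ are $(h-1)$-partite, and that the zero-one law holds. When that member is transitive, the structural statement is the theorem of \cite{KOTZ}.
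\item $\cF$ contains $\bC_3$ and a transitive tournament, but not $\bT_3$. The typical structure is now an ordered sum of bipartite blocks, possibly with one further independent set spread between the blocks. Again the zero-one law holds.
\item $\cF$ contains $\bC_3$ and no transitive tournament, so that $\Forb(\cF)=\Forb(\bC_3)$. We give a first order sentence whose probability has limit inferior $0$ and limit superior $1$. We also show that the almost sure theory is undecidable.
\end{enumerate}
The third case shows that forbidding homomorphisms from just two digraphs, the directed cycles of lengths $2$ and $3$, is enough to destroy convergence. The oscillation has a different origin from that in \cite{BJ}, which comes from the parity of the number of vertices. Here the vertices of small in-degree interpret an initial segment of arithmetic. This mechanism goes back to Compton, Henson and Shelah \cite{CHS} and Shelah and Spencer \cite{SS}, and M\"uller and Noy \cite{MN} applied it to random perfect graphs. Our main task is to locate such vertices, which a description with error $o(n^2)$ cannot do.

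The article is arranged as follows. Section \ref{sec:pre} fixes notation and records the results that we quote. Section \ref{sec:templates} gives conditions under which one finite digraph governs the typical structure of $\Forb(\cF)$. Sections \ref{sec:single} and \ref{sec:blocks} verify these conditions in cases (1) and (2). Section \ref{sec:small} examines vertices of small in-degree in a random $\bC_3$-free oriented graph, and Section \ref{sec:nonconv} deduces the failure of convergence. The classification is assembled as Theorem \ref{thm:main} in the final section.

\section{Preliminaries: Digraphs and limit laws}\label{sec:pre}
\subsection{Digraphs and weights}
Digraphs have no loops. A pair of vertices is \emph{empty}, \emph{single} or \emph{double} according to whether it carries $0$, $1$ or $2$ arcs. A digraph is \emph{oriented} if it has no double pair, and \emph{semicomplete} if it has no empty pair. It is \emph{$\cF$-free} if no subdigraph, induced or not, is isomorphic to a member of $\cF$. It is a \emph{core} if all of its endomorphisms are automorphisms. We write $N^+(v)$ and $N^-(v)$ for out- and in-neighbourhoods, and $\bK_r$ for the digraph on $r$ vertices in which all pairs are double. Throughout, forbidden tournaments have at least three vertices.

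The finite oriented graphs with a homomorphism to a digraph $Q$ form the class $\Col(Q)$. Homomorphisms are injective on tournaments, so $\Col(Q)\subseteq\Forb(\cF)$ whenever $Q$ is $\cF$-free.

Put $\alpha=\log_2 3$ and $\theta=\alpha-1=0.584\ldots$. Following \cite{KOTZ}, give a pair the weight $w(u,v)=0$, $1$ or $\alpha$ if it is empty, single or double, and put $w(u,u)=0$. If $w(D)$ is the total weight of the pairs of $D$, then $D$ has exactly $2^{w(D)}$ oriented spanning subdigraphs.

A \emph{weighting} of $D$ is a probability vector $x$ on its vertices. Define
\[
d_x(v)=\sum_u x_u w(u,v),\qquad \lambda(D,x)=\sum_v x_v d_x(v),\qquad \lambda(D)=\max_x\lambda(D,x).
\]
Thus $w(D)\leq\lambda(D)n^2/2$ when $D$ has $n$ vertices. For a maximising $x$ we have $d_x(v)=\lambda(D)$ on the support of $x$. As in Motzkin and Straus \cite{MS}, a maximiser of minimal support has semicomplete support, because moving weight between two nonadjacent vertices changes $\lambda(D,x)$ linearly.

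\subsection{Limit laws}
All counting is of labelled structures on $[n]=\{1,\dots,n\}$, with the uniform distribution. A class obeys the \emph{convergence law} if the probability of each first order sentence has a limit as $n\to\infty$. It obeys the \emph{zero-one law} if these limits are all $0$ or $1$. The sentences with limit $1$ form its \emph{almost sure theory}.

A \emph{$Q$-coloured} oriented graph is one equipped with a homomorphism to $Q$, given by unary predicates. The \emph{extension axioms} say that every possible extension of a finite induced substructure by one coloured vertex is realised. By the usual back-and-forth argument, there is a unique countable $Q$-coloured oriented graph satisfying them (compare \cite{KPR,BJ}). Let $\operatorname{Th}_Q$ be the theory of its underlying digraph. This theory is complete and $\omega$-categorical.

\subsection{Containers and paths}
The first statement below is part of \cite[Theorem 3.3]{KOTZ}, an application of the container method of \cite{BMS,ST}. The second is the removal lemma of Alon and Shapira \cite{AS}.
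\begin{thm}\label{thm:containers}
Let $H$ be a tournament on $h\geq3$ vertices.
\begin{enumerate}
\item For $\eps>0$ and large $n$ there is a family of $2^{o(n^2)}$ digraphs on $[n]$, each with at most $\eps n^h$ copies of $H$, such that every $H$-free digraph on $[n]$ is contained in one of them.
\item For each $\xi>0$ there is $\eps>0$ such that, for large $n$, any digraph on $[n]$ with at most $\eps n^h$ copies of $H$ can be made $H$-free by deleting at most $\xi n^2$ arcs.
\end{enumerate}
\end{thm}
An oriented path is \emph{antidirected} if it contains no directed path of length $2$.
\begin{thm}\label{thm:HT} \up(Havet, Thomass\'e \cite{HT}.\up)
A tournament contains every oriented path with the same number of vertices, except when the path is antidirected and the tournament is $\bC_3$, the regular tournament on $5$ vertices, or the Paley tournament on $7$ vertices.
\end{thm}
Note that all three exceptional tournaments are regular.

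\section{Templates and typical structure}\label{sec:templates}
In this section $\cF$ is finite. We consider a digraph $Q$ partitioned into $r\geq 2$ independent \emph{parts}, with the following two properties. First, the weight of a pair from different parts is positive and depends only on those parts. Second, there are positive numbers, one for each part, such that $\lambda(Q,z)$ is maximal exactly when $z$ gives these total weights to the parts. Call such weightings $z$ \emph{optimal}, and put $\pi=\lambda(Q)$. Then $d_z(i)=\pi$ for all $i\in Q$ and all optimal $z$.

A \emph{transversal} is an induced subdigraph of $Q$ with one vertex in each part. If $Q+x$ is a digraph obtained by adding one vertex $x$ to $Q$, we say that $x$ \emph{folds onto} $i\in Q$ if $N^+(x)\subseteq N^+(i)$ and $N^-(x)\subseteq N^-(i)$.

\begin{defn}
Such a digraph $Q$ is a \emph{template for $\cF$} if it is $\cF$-free and the following hold.
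\begin{enumerate}
\item[(T1)] $Q$ is a core.
\item[(T2)] There is $\eta>0$ such that every $\cF$-free semicomplete digraph $D$ with no induced copy of a transversal has $\lambda(D)\leq\pi-\eta$.
\item[(T3)] If $Q+x$ is $\cF$-free, then $x$ folds onto a vertex of $Q$, or $d_z(x)<\pi$ for every optimal $z$.
\item[(T4)] Let $R$ be a transversal, and let $(i,j)$ be a non-arc of $Q$, possibly with $i=j$. Add to $R$ new vertices $u,v$, joined to $R$ as $i,j$ are respectively, together with the arc $u\ra v$. Then the result contains a member of $\cF$.
\end{enumerate}
\end{defn}
The tournament in (T4) must use the arc $u\ra v$, since the rest of the digraph maps to $Q$.

Fix a template $Q$, with $q$ vertices. For $\psi:[n]\to Q$, let $Q^\psi$ be the digraph on $[n]$ with $u\ra v$ exactly when $\psi(u)\ra\psi(v)$. The \emph{classes} of $\psi$ are the sets $V_i=\psi^{-1}(i)$. An arc on $[n]$ is \emph{wrong} for $\psi$ if it is not an arc of $Q^\psi$.

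\begin{lem}\label{lem:stability}
For each $\eps>0$ there is $\delta>0$ such that, for large $n$, every $\cF$-free digraph $D$ on $[n]$ with $w(D)\geq(\pi-\delta^2)n^2/2$ has a map to $Q$ with at most $\eps n^2$ wrong arcs.
\end{lem}
\begin{proof}
Suppose that an $\cF$-free digraph contains an induced transversal $R$, and let $z$ be the optimal weighting supported on $R$. For a vertex $v\notin R$, form $Q+v$ by joining $v$ only to its neighbours in $R$. This digraph is $\cF$-free, as any tournament through $v$ lies in $R+v$. By (T3), $d_z(v)\leq \pi$, with equality only if $v$ is joined to $R$ exactly as some vertex of $Q$ is. There are finitely many possibilities for $R+v$. So, after decreasing $\eta$, we have $d_z(v)\leq\pi-\eta$ whenever equality fails.

It follows that every $\cF$-free digraph has $\lambda\leq\pi$. Indeed, take a maximiser $x$ with semicomplete support. Either (T2) applies to the support, or the support contains some $R$ and
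\[
\lambda=\sum_{u}z_ud_x(u)=\sum_vx_vd_z(v)\leq\pi.
\]

Now take $\delta<\eta$ small. Repeatedly delete from $D$ a vertex whose weighted degree is less than $\pi-\delta$ times the current order. After $t$ deletions,
\[
\pi(n-t)^2\geq(\pi-\delta^2)n^2-(\pi-\delta)\bigl(n^2-(n-t)^2+t\bigr).
\]
This gives $\delta tn\leq\delta^2n^2+\pi n$, so the process stops with $t\leq2\delta n$. The remaining digraph has $\lambda\geq\pi-\delta$, and so contains an induced transversal $R$ by (T2). The average of $d_z(v)$ over its vertices is at least $\pi-\delta$. Hence all but $\delta n/\eta$ of them have $d_z(v)=\pi$.

Map each such $v\notin R$ to a vertex of $Q$ that is joined to $R$ in the same way. By (T4), no arc between two such vertices is wrong. However the other vertices are mapped, there are at most $2n(2\delta n+\delta n/\eta+r)$ wrong arcs.
\end{proof}

Let $N(\psi)=2^{w(Q^\psi)}$, and let $c_n$ be the number of members of $\Col(Q)$ on $[n]$. We have $c_n\geq2^{\pi n^2/2-O(n)}$. Call $\psi$ \emph{$\rho$-balanced} if the proportion of $[n]$ mapped into each part is within $\rho$ of its optimal value. By compactness, for each $\rho>0$ there is $\rho'>0$ such that
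\begin{equation}\label{eq:unbalanced}
N(\psi)\leq2^{(\pi-\rho')n^2/2}\quad\text{whenever $\psi$ is not $\rho$-balanced.}
\end{equation}

\begin{lem}\label{lem:coloured}
We have $\sum_\psi N(\psi)=O(c_n)$, and $\Col(Q)$ has almost sure theory $\operatorname{Th}_Q$.
\end{lem}
\begin{proof}
The sum counts the $Q$-coloured oriented graphs $(G,\psi)$ on $[n]$. Choose one uniformly at random. By \eqref{eq:unbalanced}, with probability $1-o(1)$ every part receives linearly many vertices. Since $N(\psi)$ depends only on the preimages of the parts, the vertices sent to a part are distributed uniformly and independently among its elements. So with probability $1-o(1)$ every class has linear size.

Given $\psi$, the pairs of $G$ are independent, and each arc of $Q^\psi$ is present with probability at least $1/3$. Union bounds show that each extension axiom holds with probability $1-o(1)$. So do the following statements, for every arc $i\ra j$ of $Q$.
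\begin{itemize}
\item[(i)] There is an arc from each subset of $V_i$ of size at least $n^{2/3}$ to each such subset of $V_j$.
\item[(ii)] Each vertex of $V_i$ has at least $|V_j|/4$ out-neighbours in $V_j$, and each vertex of $V_j$ has at least $|V_i|/4$ in-neighbours in $V_i$.
\end{itemize}

Let $\psi':G\to Q$ be any homomorphism. For each $i$, choose a value $\sigma(i)$ that $\psi'$ takes at least $n^{2/3}$ times on $V_i$. By (i), $\sigma$ is an endomorphism, and so a permutation by (T1). Two permutations cannot differ at exactly one point, so $\sigma(i)$ is the only such value. If $v\in V_i$, then by (ii) replacing $\sigma(i)$ with $\psi'(v)$ also gives an endomorphism. Hence $\psi'(v)=\sigma(i)$, and $\psi'=\sigma\circ\psi$.

Thus for all but a proportion $o(1)$ of the pairs $(G,\psi)$, the graph $G$ has only $|\Aut Q|$ colourings. This proves the first claim. A sentence of $\operatorname{Th}_Q$ follows from finitely many extension axioms. It therefore fails for $o(c_n)$ pairs $(G,\psi)$, and so for $o(c_n)$ graphs $G$.
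\end{proof}

In the next proof, the separate treatment of vertices with many wrong arcs, and of a maximal matching among the other wrong arcs, follows a standard pattern; see \cite{BMSW} for example.

\begin{thm}\label{thm:template}
If $Q$ is a template for $\cF$, then almost all members of $\Forb(\cF)$ lie in $\Col(Q)$.
\end{thm}
\begin{proof}
By compactness there is $\kappa>0$ such that $d_z(x)\leq\pi-5\kappa$ in the second alternative of (T3), for all the relevant $x$ and $z$. Choose $\rho$ and $\nu>0$ so small that the following hold for any $\rho$-balanced $\psi$, where $y_i=|V_i|/n$.
\begin{itemize}
\item $d_y(i)\geq\pi-\kappa$ for all $i\in Q$.
\item $d_y(x)\leq\pi-4\kappa$ whenever $Q+x$ is $\cF$-free and $x$ does not fold.
\item There is a transversal $R$ whose classes all have size at least $\nu n$.
\end{itemize}
Next choose $\beta>0$ sufficiently small, and then $\eps>0$ sufficiently small. The number of sets of at most $\eps n^2$ arcs is at most $2^{\eps_1n^2}$, where $\eps_1\to0$ as $\eps\to0$.

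Apply Theorem \ref{thm:containers} to each member of $\cF$ and intersect the containers. For any $\xi>0$, we obtain $2^{o(n^2)}$ digraphs that contain all $\cF$-free oriented graphs on $[n]$, each consisting of an $\cF$-free digraph $D$ and at most $\xi n^2$ further arcs. Take $\delta$ from Lemma \ref{lem:stability} for $\eps/2$, and take $\xi<\min\{\eps/2,\delta^2/4\}$. The containers with $w(D)<(\pi-\delta^2)n^2/2$ have $o(c_n)$ oriented subgraphs in total. Every subgraph of any other container has a map to $Q$ with at most $\eps n^2$ wrong arcs.

Call $\psi$ \emph{best} for $G$ if it minimises the number of wrong arcs. By \eqref{eq:unbalanced}, only $o(c_n)$ graphs have at most $\eps n^2$ wrong arcs for some map that is not $\rho$-balanced. So fix a $\rho$-balanced $\psi$, and consider the $G\in\Forb(\cF)$ for which $\psi$ is best and the number of wrong arcs is between $1$ and $\eps n^2$. By Lemma \ref{lem:coloured}, it suffices to show that there are at most $2^{-\Omega(n)}N(\psi)$ of them, uniformly in $\psi$.

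Let $X$ be the set of vertices incident with at least $\beta n$ wrong arcs, so that $k:=|X|\leq2\eps n/\beta$. The \emph{profile} of $x\in X$ is the digraph $Q+x$ in which $x\ra j$ (or $j\ra x$) when $x$ has at least $\beta n/2q$ out-neighbours (or in-neighbours) in $V_j$. In its profile, $x$ does not fold onto any $i$. Otherwise, moving $x$ to $V_i$ would reduce the number of wrong arcs.

\medskip\noindent\emph{Case 1.} Some profile $Q+x$ contains a tournament $H\in\cF$. Fix $x$, its neighbourhoods and the set of wrong arcs; there are at most $n3^n2^{\eps_1n^2}$ choices. The copy of $H$ gives $t=|H|-1\geq2$ sets $W_1,\dots,W_t$, in distinct classes and of size at least $\beta n/2q$, that are joined to $x$ in the directions required by $H$.

Any tuple in $W_1\times\dots\times W_t$ completes a copy of $H$ if certain arcs of $Q^\psi$ are present. A pair of vertices lies in at most $n^{t-2}$ tuples. So we may greedily find $c n^2$ tuples, no two sharing a pair, where $c>0$ depends on $\beta$ but not on $\eps$. In a uniformly random oriented subgraph of $Q^\psi$, these tuples receive their required arcs independently, each with probability at least $3^{-t^2}$. In $G$ none of them does. The number of graphs in this case is therefore at most
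\[
n3^n2^{\eps_1n^2}(1-3^{-t^2})^{cn^2}N(\psi)\leq2^{-\Omega(n^2)}N(\psi).
\]

\noindent\emph{Case 2.} All profiles are $\cF$-free. Let $M$ be a maximal matching of wrong arcs avoiding $X$, and put $m=|M|$. Then $k+m\geq1$. Below, $\beta_1$ is a quantity that tends to $0$ with $\beta$.

A vertex $x\in X$, its profile and its neighbourhoods can be chosen in at most $n4^q2^{(\pi-4\kappa+\beta_1)n}$ ways. The digraph $Q^\psi-X$ has at most $2^{-k(\pi-\kappa)n+k^2}N(\psi)$ oriented spanning subgraphs. We may assume $k\leq\kappa n$ and $\beta_1\leq\kappa/2$. So the product of these bounds, over all $x\in X$, is at most $2^{-\kappa kn}N(\psi)$. Every wrong arc avoiding $X$ meets $M$, so these arcs can be chosen in at most $2^{\beta_1mn}$ ways.

Suppose $m>0$. Select $m'=\lceil\min\{m/q^2,\nu n/8\}\rceil$ arcs of $M$ that all run from one class $V_i$ to one class $V_j$. By (T4), some $H\in\cF$ is formed by such an arc and $t=|H|-2\geq1$ vertices of $R$. From the corresponding $t$ classes remove $X$ and the ends of the selected arcs. This leaves sets $W_1,\dots,W_t$ of size at least $\nu n/2$.

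A \emph{site} is a selected arc together with a tuple in $W_1\times\dots\times W_t$. It yields a copy of $H$ if certain arcs of $Q^\psi-X$ are present on its remaining pairs. There are at least $m'(\nu n/2)^t$ sites, and each remaining pair belongs to at most $n^{t-1}$ of them. We may therefore find $\Omega(mn)$ sites whose sets of remaining pairs are disjoint. As in Case 1, the proportion of oriented subgraphs of $Q^\psi-X$ that complete none of these sites is at most $2^{-c_0mn}$. Here $c_0>0$ does not depend on $\beta$, so we may assume $\beta_1\leq c_0/2$.

The number of graphs in this case is thus at most
\[
\sum_{k+m\geq1}2^{-\kappa kn-c_0mn/2}N(\psi)=2^{-\Omega(n)}N(\psi).\qedhere
\]
\end{proof}

\section{A single forbidden tournament}\label{sec:single}
We now show that $\bK_{h-1}$ is a template for every tournament $H\neq\bC_3$ on $h$ vertices. The substantial condition is (T2), which is a weighted Tur\'an theorem. The problem in which double pairs have weight $2$ goes back to Brown and Harary \cite{BH}, and weight $\alpha$ is treated for transitive $H$ in \cite{KOTZ}. For general $H$ the directions of the single pairs matter, and we control them with the following lemma.

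\begin{lem}\label{lem:embed}
Let $H$ be a tournament on $h\geq4$ vertices. Let $\Gamma$ be an oriented graph on $h$ vertices, each component of which is an oriented path \up(possibly a single vertex\up) or a copy of $\bT_3$. Then $H$ contains $\Gamma$, unless $\Gamma$ is a path, $h\in\{5,7\}$ and $H$ is regular.
\end{lem}
\begin{proof}
If all components are paths and there are at least two of them, link them into one path that is not antidirected. So Theorem \ref{thm:HT} covers the case in which no component is $\bT_3$.

Otherwise we use induction on $h$. It suffices to find a transitive triple in $H$ whose complement is not a regular tournament on three or more vertices. The rest of $\Gamma$ then embeds in the complement: by induction if $h\geq7$, because the complement is $\bT_3$ if $h=6$, and trivially if $h\leq5$.

Since $h\geq4$, there is a transitive triple $T$, say $a\ra b\ra c$ with $a\ra c$. Suppose that $H'=H-T$ is regular with at least three vertices. For $y\in H'$, the triples $\{a,b,y\}$ and $\{b,c,y\}$ are not both cyclic, as this would require $b\ra y$ and $y\ra b$. So $T-t+y$ is transitive for some $t\in\{a,c\}$. Two vertices $y,y'$ of $H'$ must have the same $t$.

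If $H'-y+t$ is regular, then $t$ and $y$ have the same out-neighbours in $H'-y$. The same holds for $y'$. If both tournaments were regular, then $y$ and $y'$ would have the same out-neighbours in $H'-\{y,y'\}$, and their out-degrees in $H'$ would differ by one. So one of $T-t+y$ and $T-t+y'$ is the required triple.
\end{proof}

\begin{pro}\label{pro:turan}
Let $H\neq\bC_3$ be a tournament on $h=r+1\geq3$ vertices. There is $\eta>0$ such that every semicomplete digraph $D$ containing neither $H$ nor $\bK_r$ has $\lambda(D)\leq\alpha(1-1/r)-\eta$.
\end{pro}
\begin{proof}
If $H=\bT_3$, then $D$ is a tournament on at most three vertices, and $\lambda(D)\leq2/3<\alpha/2$. So assume $h\geq4$. Take a maximising weighting $x$, and discard the vertices outside its support. Put $\gamma=\theta/\alpha=0.3690\ldots$ and $\mu=1-\lambda(D)/\alpha$. We must show that $\mu$ exceeds $1/r$ by an amount depending only on $r$.

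Let $S$ be the oriented graph formed by the single pairs of $D$. In this proof, neighbours and components always refer to $S$. Write $\deg(v,U)$ for the number of neighbours of $v$ in $U$. The equation $d_x(u)=\lambda(D)$ says that $x_u$, plus $\gamma$ times the weight of the neighbours of $u$, equals $\mu$. In particular $x_u\leq\mu$. Summing over any set $U$ gives
\begin{equation}\label{eq:sum}
|U|\mu=\sum_vx_v\bigl(1_U(v)+\gamma\deg(v,U)\bigr).
\end{equation}

Call $U$ \emph{extremal} if it maximises $\Phi(U)=2|U|-e(S[U])$, where $e$ counts arcs. For such $U$, we have $\deg(v,U)\leq2$ for $v\in U$ and $\deg(v,U)\geq2$ for $v\notin U$. Say that $v\notin U$ is \emph{attached} to $U$ if $\deg(v,U)=2$. In that case $U+v$ is also extremal. We record the following fact.
\begin{itemize}
\item[($\dagger$)] Let $a,b$ be nonadjacent vertices of an extremal set $U$, each having exactly one neighbour in $U$. Then at most one attached vertex has neighbours $a,b$.
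\end{itemize}
Indeed, if $v,v'$ were two such vertices, then $\Phi(U-a+v+v')\geq\Phi(U)$, yet $b$ would have three neighbours in this set.

Call $U$ \emph{good} if it is extremal and the components of $S[U]$ are paths or copies of $\bT_3$. Good sets exist, as deleting a vertex from each cycle of an extremal set does not change $\Phi$. Choose a good $U$ of maximum size and, subject to this, of maximum weight $x(U)$.

If $v$ is attached to $U$, then $U+v$ is extremal but not good. So the neighbours of $v$ in $U$ are the two ends $a,b$ of one path component $P$. Both $U-a+v$ and $U-b+v$ are good, so $x_v\leq\min\{x_a,x_b\}$.

Moreover, $P$ has at most one attached vertex. For $|P|\geq3$ this is ($\dagger$). If $P=\{a,b\}$ had two attached vertices $v,v'$, they would be adjacent, since otherwise $\Phi(U-a+v+v')>\Phi(U)$. The tournament on $\{a,b,v,v'\}$ would then contain a copy of $\bT_3$, and replacing $P$ with this copy would give a larger good set.

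Let $U_0$ be the set of isolated vertices of $S[U]$. The coefficient of $x_v$ in \eqref{eq:sum} is $1$ on $U_0$, at least $1+\gamma$ on $U\setminus U_0$, equal to $2\gamma$ on attached vertices, and at least $3\gamma$ elsewhere. For $v,a,b$ as above, the inequality $\gamma<0.4$ gives
\[
(1+\gamma)(x_a+x_b)+2\gamma x_v\geq3\gamma(x_a+x_b+x_v).
\]
Since also $1+\gamma>3\gamma>1.1$, we obtain
\[
|U|\mu\geq1+0.1\,(1-x(U_0)).
\]
If $|U|\leq r-1$, then $\mu\geq1/(r-1)$. If $|U|=r$, then $|U_0|\leq r-2$, because $D$ omits $\bK_r$. So $x(U_0)\leq(r-2)\mu$, and $\mu\geq1.1/(1.1r-0.2)$. Both bounds are as required.

Suppose then that $|U|\geq h$. No $h$-element set can induce in $S$ a graph that embeds in $H$, because its other pairs are double and $D$ would contain $H$. By Lemma \ref{lem:embed}, $H$ is regular, $h\in\{5,7\}$, and every $h$-element subset of $U$ induces a path. As $S[U]$ has no cycle of length greater than $3$, this forces $U$ itself to be a path $u_1,\dots,u_h$.

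Every independent set $I$ of size $(h+1)/2$ has $\Phi(I)=h+1=\Phi(U)$, and so is extremal. By \eqref{eq:sum},
\begin{equation}\label{eq:indep}
|I|\mu\geq2\gamma+(1-2\gamma)x(I).
\end{equation}
One such set is $\{u_1,u_3,\dots,u_h\}$. For $h=7$ this gives $\mu\geq\gamma/2>0.18>1/6$.

Finally let $h=5$, and suppose that $\mu\leq0.251$. By \eqref{eq:indep}, every vertex in an independent triple has weight less than $0.06$. The set $J=\{u_1,u_2,u_4,u_5\}$ is extremal and induces two disjoint arcs. No vertex attached to $J$ is adjacent to both ends of one arc. This is because $H$ contains both $\bC_3$ and $\bT_3$, and hence any triangle together with a disjoint arc. So each attached vertex has one neighbour on each arc, and lies in an independent triple. By ($\dagger$) there are at most four attached vertices. Applying \eqref{eq:sum} to $J$ gives $4\mu\geq3\gamma-0.24\gamma>1.01$, a contradiction.
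\end{proof}

\begin{thm}\label{thm:single}
If $H\neq\bC_3$ is a tournament on $r+1\geq3$ vertices, then $\bK_r$ is a template for $\{H\}$.
\end{thm}
\begin{proof}
The parts are singletons, the optimal weighting $z$ is uniform, and $\pi=\alpha(1-1/r)$. Condition (T1) is clear, and (T2) is Proposition \ref{pro:turan}. In (T4) we must have $i=j$. Then $u$, $v$ and $R-i$ form a set of $r+1$ vertices in which $uv$ carries an arc and all other pairs are double. This set contains $H$.

For (T3), a vertex $x$ that is not adjacent to some $i$ folds onto $i$. So suppose that $x$ is adjacent to every vertex, with $p$ single pairs directed out of $x$ and $p'$ directed into $x$. Since $H\neq\bC_3$, it has a vertex of out-degree at least $2$, a vertex of in-degree at least $2$, and a vertex that is neither a source nor a sink. If $p+p'\leq2$, one of these has out-degree at least $p$ and in-degree at least $p'$. Mapping it to $x$ extends to an embedding of $H$. Hence $p+p'\geq3$, and $d_z(x)\leq(\alpha(r-3)+3)/r<\pi$ because $3<2\alpha$.
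\end{proof}

\section{The cyclic triangle with a transitive tournament}\label{sec:blocks}
\begin{defn}
Let $r=2p+s\geq3$, with $s\in\{0,1\}$. The digraph $\bO_r$ has \emph{blocks} $\{a_1,b_1\},\dots,\{a_p,b_p\}$. Each block is a double pair, and all arcs from block $i$ to block $j$ are present when $i<j$. If $r$ is odd, there are also pairwise nonadjacent vertices $e_0,\dots,e_p$. The vertex $e_j$ receives arcs from all vertices of the blocks $i\leq j$, and sends arcs to all vertices of the blocks $i>j$. Each block vertex forms a part, and when $r$ is odd so does $E=\{e_0,\dots,e_p\}$.
\end{defn}

\begin{thm}\label{thm:blocks}
The digraph $\bO_r$ is a template for $\{\bC_3,\bT_{r+1}\}$.
\end{thm}
\begin{proof}
A $\bC_3$-free digraph omits $\bT_{r+1}$ exactly when it has no semicomplete set of $r+1$ vertices. We use the following immediate property of $\bC_3$-free digraphs.
\begin{itemize}
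\item[($*$)] If $v$ is adjacent to both vertices of a double pair, then it is joined to them by single arcs, both directed into $v$ or both directed out of $v$.
\end{itemize}
By ($*$), a semicomplete $\bC_3$-free digraph $D$ is obtained from a transitive tournament by replacing some vertices with double pairs. Suppose that there are $p'$ double pairs and $s'$ other vertices. Then
\[
\lambda(D,x)=1-\sum_{\text{other }v}x_v^2-\sum_{\text{double }\{a,b\}}(x_a^2+x_b^2-2\theta x_ax_b).
\]
This function is strictly concave. Its maximum is $1-\mu$, where $1/\mu=2p'/(1-\theta)+s'$. It is attained by giving weight $\zeta=\mu/(1-\theta)$ to each vertex of a double pair, and weight $\mu$ to each other vertex.

Subject to $2p'+s'\leq r$, the maximum is largest exactly when $(p',s')=(p,s)$, that is, when $D$ is a transversal of $\bO_r$. This proves (T2). From now on $\mu$ and $\zeta$ have their values for $(p,s)$. The same formula, applied to the weights of the parts, shows that $\bO_r$ has the required form, with $\pi=1-\mu$. Every tournament in $\bO_r$ lies in a transversal, so $\bO_r$ is $\{\bC_3,\bT_{r+1}\}$-free.

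An endomorphism permutes the blocks and preserves their order. So it maps each block onto itself, and then fixes each $e_j$. This is (T1).

In (T4), if $i,j$ are in the same part, we obtain a semicomplete set of size $r+1$. Otherwise $j\ra i$ is a single arc, and one of $i,j$ lies in a block. Its partner $c$ in that block satisfies $j\ra c\ra i$, which gives the cycle $u\ra v\ra c\ra u$.

For (T3), let $\bO_r+x$ be $\{\bC_3,\bT_{r+1}\}$-free, and let $z$ be optimal. There is a part containing no neighbour of $x$. If $x$ is adjacent to all block vertices, that part is $E$. Our description of semicomplete digraphs then shows that $x$ folds onto some $e_j$.

Suppose instead that $x$ is not adjacent to some block vertex, say $a_i$. By ($*$), the vertices forming double pairs with $x$ all lie in one part. Hence $d_z(x)\leq1-\zeta+\theta\zeta=\pi$. As $\mu<\zeta$, equality requires that $x$ form a double pair with a block vertex $c$, and be adjacent to every block vertex except $a_i$. By ($*$), $x$ is not adjacent to the partner of $c$, so $c=b_i$. Now apply ($*$) to the double pair $\{x,b_i\}$. Every other neighbour of $x$ is joined to $x$ as it is to $b_i$, and so as it is to $a_i$. Thus $x$ folds onto $a_i$.
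\end{proof}

\begin{eg}
Almost every oriented graph omitting $\bC_3$ and $\bT_4$ consists of a bipartite oriented graph together with an independent set of sources and sinks.
\end{eg}
\begin{proof}
The digraph $\bO_3$ is a double pair together with a source $e_0$ and a sink $e_1$, which are nonadjacent. Apply Theorems \ref{thm:template} and \ref{thm:blocks}.
\end{proof}

\section{Vertices of small in-degree}\label{sec:small}
For this section and the next, $G=G_n$ is a uniformly random $\bC_3$-free oriented graph on $[n]$, and $f(n)$ is the number of such graphs. All constants and error terms are uniform in $n$. For a set $A$ of vertices, let $N[A]$ consist of $A$ and all in-neighbours of its members. Let $L_j$ be the set of vertices of in-degree at most $j$. We write $N_D[A]$ and $L_j(D)$ when working in another graph $D$.

\subsection{Deleting and restoring vertices}
A source with an arbitrary out-neighbourhood can be added to any $\bC_3$-free oriented graph. This alone gives a useful bound on the growth of $f$.

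\begin{lem}\label{lem:ratio}
For all $n\geq1$ we have $f(n)\geq n2^{n-2}f(n-1)$.
\end{lem}
\begin{proof}
Let $Y$ be the number of sources of $G_n$. Its mean is $m_n=n2^{n-1}f(n-1)/f(n)$. For $n\geq2$,
\[
m_n(m_n-1)\leq\mathbb{E}[Y(Y-1)]=n(n-1)2^{2(n-2)}\frac{f(n-2)}{f(n)}=\frac{m_nm_{n-1}}2.
\]
So $m_n\leq1+m_{n-1}/2$. As $m_1=1$, induction gives $m_n\leq2$.
\end{proof}

\begin{lem}\label{lem:delete}
Let $\cD$ be an isomorphism-closed class of $\bC_3$-free oriented graphs. Suppose that each graph $G$ in an event is assigned a $t$-element set $T$ with $G-T\in\cD$. Suppose also that each pair $(T,G-T)$ arises from at most $M2^{t(n-t)}$ graphs in the event. Then the event has probability at most $2^{t-\binom t2}M\Pr(G_{n-t}\in\cD)$.
\end{lem}
\begin{proof}
The probability is at most $\binom ntM2^{t(n-t)}\Pr(G_{n-t}\in\cD)f(n-t)/f(n)$. Apply Lemma \ref{lem:ratio} $t$ times.
\end{proof}

For $t=1$ the bound is at most $2M$. To estimate $M$ we use two observations. First, if a new vertex has in-neighbourhood $A$ in $D$, then its out-neighbourhood avoids $N_D[A]$. So there are at most $2^{|D|-|N_D[A]|}$ choices for the out-neighbourhood. Second, if $|N_D[A]|\leq m$ then $A\subseteq L_m(D)$.

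Put $K=64$, and call $G$ \emph{$d$-thin} if $|L_j|\leq Kj$ for all $j\geq d$. If $G$ is $d$-thin and $D=G-v$, then
\begin{equation}\label{eq:thin}
|L_j(D)|\leq2Kj\quad\text{for all }j\geq d.
\end{equation}
If $G$ is $Kj$-thin and $D=G-T$ with $|T|\leq Kj$, then $|L_i(D)|\leq K(i+Kj)$ for all $i\geq0$. A set of size $a\geq j$ has at most $(ea/j)^j$ subsets of size at most $j$. So for such $D$,
\begin{equation}\label{eq:Z}
\sum_{|A|\leq j}2^{-|N_D[A]|}\leq\sum_{i\geq0}2^{-i}\Bigl(\frac{eK(i+Kj)}j\Bigr)^j\leq(eK^2)^j\sum_{i\geq0}2^{-i}e^{i/K}\leq3(eK^2)^j.
\end{equation}

\begin{lem}\label{lem:thin}
For $d\geq1$, the probability that $G$ is not $d$-thin is at most $2^{-d^2}$.
\end{lem}
\begin{proof}
Let $j\geq d$ be the largest integer with $|L_j|>Kj$, and delete a set $T\subseteq L_j$ of size $t=Kj$. The graph $G$ is $Kj$-thin, so \eqref{eq:Z} holds. Each vertex of $T$ has at most $(eK)^j$ possible in-neighbourhoods within $T$. Thus Lemma \ref{lem:delete} applies with $M=(3e^2K^3)^{jt}\leq2^{23jt}$. Since $t-\binom t2\leq-30jt$, this value of $j$ has probability at most $2^{-7Kj^2}$. Now sum over $j\geq d$.
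\end{proof}

\subsection{The minimum in-degree}
We use the fingerprint idea of Kleitman and Winston \cite{KW}. Given a set $A$ and $\tau>0$, start with $A_0=\varnothing$. Repeatedly add to $A_0$ a member of $A$ with more than $\tau$ in-neighbours outside $N[A_0]$. At the end $|A_0|\leq|N[A]|/\tau$, and each member of $A$ has at most $\tau$ in-neighbours outside $N[A_0]$. We call $A_0$ a \emph{$\tau$-fingerprint} of $A$.

Let $S_\tau(W)$ be the set of vertices outside $W$ having at most $\tau$ in-neighbours outside $W$. If $W=N[A_0]$ for a $\tau$-fingerprint $A_0$ of $A$, then $A\subseteq W\cup S_\tau(W)$. A vertex of $S_\tau(W)$ may be related to a new vertex in all three possible ways, so we must show that these sets are small.

\begin{defn}
For a positive integer $s$, put $\tau=s^{2/3}$. An \emph{$s$-shelf} is a set $W=N[A_0]$ such that $|A_0|\leq\tau$, $|W|\leq200s$ and $|S_\tau(W)|\geq s$.
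\end{defn}

\begin{lem}\label{lem:shelf}
For large $d$, the probability that $G$ has an $s$-shelf for some $s\geq d$ is at most $2^{-d/5}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:thin}, we may restrict attention to $d$-thin graphs. Let $s\geq d$ be the largest integer for which there is an $s$-shelf $W=N[A_0]$, and put $\tau=s^{2/3}$. The set $S^+=S_{\tau+1}(W)$ lies in $L_{202s}$. So it has $O(s)$ vertices and spans $O(\tau s)$ arcs. Hence some $v\in S_\tau(W)$ has $O(\tau)$ out-neighbours in $S^+$.

Let $D=G-v$, which satisfies \eqref{eq:thin}. As $v\notin W$, we have $W=N_D[A_0]$. Let $S$ be the set $S_\tau(W)$ computed in $D$. Then $|S|\geq s-1$ and $S\subseteq S^+$. So $v$ has $O(\tau)$ out-neighbours in $S$, while $A=N^-(v)$ has at most $\tau$ members outside $W$.

Given $D$, we count the ways to restore $v$. There are $2^{o(s)}$ choices for $A_0\subseteq L_{200s}(D)$, and these determine $W$ and $S$. Put $m=|N_D[A]|$.

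\medskip\noindent\emph{Case 1.} Suppose that $m>600s$. For each $m$, there are at most $2^{200s}(2Km+1)^\tau\leq2^{m/2}$ choices for $A$. So this case gives at most $2^{n-1}\sum_{m>600s}2^{-m/2}\leq2^{n-1-s}$ ways.

\medskip\noindent\emph{Case 2.} Suppose that $m\leq600s$. Take a $\tau$-fingerprint $A_1$ of $A$ in $D$. Then $|A_1|\leq600s^{1/3}\leq\tau$, so there are $2^{o(s)}$ choices for $A_1\subseteq L_{600s}(D)$. Let $W_1=N_D[A_1]$, let $S_1$ be $S_\tau(W_1)$ computed in $D$, and put $s_1=|S_1|$. We claim that
\begin{equation}\label{eq:loss}
|S\cup(W_1\setminus W)|-\theta s_1\geq s/4.
\end{equation}
If $s_1<1.2s$, this follows from $|S|\geq s-1$. So suppose $s_1\geq1.2s$, in which case $\tau+1\leq s_1^{2/3}$. Since $v$ is not an in-neighbour of any member of $A$, we have $W_1=N[A_1]$ in $G$. Also $S_1\subseteq S_{\tau+1}(W_1)$ in $G$. By the maximality of $s$, the set $W_1$ is not an $s_1$-shelf, so $|W_1|>200s_1$. Thus $|W_1\setminus W|>200(s_1-s)>2s_1$, and \eqref{eq:loss} follows.

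Next specify the in-neighbours of $v$ outside $W$, and its out-neighbours in $S$. These are $O(\tau)$ vertices of $L_{600s}(D)$, so there are $2^{o(s)}$ choices. No out-neighbour of $v$ lies in $W_1$, and all its in-neighbours lie in $W_1\cup S_1$. So a vertex of $D$ has at most three possible relations to $v$ if it is in $S_1$, and at most two otherwise. For a vertex in $S\cup(W_1\setminus W)$, the relation is already determined. By \eqref{eq:loss}, at most $2^{n-1-s/4}$ possibilities remain.

\medskip
Lemma \ref{lem:delete} now bounds the probability of this value of $s$ by $2^{-s/4+o(s)}$. Sum over $s\geq d$.
\end{proof}

The following is a weak form of a bound of Caccetta and H\"aggkvist \cite{CH}.
\begin{lem}\label{lem:CH}
A $\bC_3$-free oriented graph on $u\geq1$ vertices has minimum in-degree at most $0.4u$.
\end{lem}
\begin{proof}
Let the minimum in-degree be $\delta>0$. Choose $a$ with $|N^+(a)|\geq\delta$. Some $b\in N^-(a)$ has at most $|N^-(a)|/2$ in-neighbours in $N^-(a)$, and $b$ has none in $N^+(a)$. So $u\geq|N^+(a)|+|N^-(a)|+\delta-|N^-(a)|/2\geq2.5\delta$.
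\end{proof}

\begin{pro}\label{pro:mindeg}
For large $d$, the probability that $G$ has minimum in-degree at least $d$ is at most $2^{-d/2000}$.
\end{pro}
\begin{proof}
Put $d'=\lceil d/200\rceil$. Outside an event of probability at most $2^{1-d/1000}$, the graph $G$ is $d'$-thin and has no $s$-shelf with $s\geq d'$. Assume that this is so. Let $v$ have the minimum in-degree $\delta\geq d$. Put $D=G-v$, $A=N^-(v)$ and $m=|N_D[A]|\geq d$.

Let $s=\lceil m/200\rceil$ and $\tau=s^{2/3}-1$. Take a $\tau$-fingerprint $A_0$ of $A$, and put $W=N_D[A_0]=N[A_0]$. Then $|A_0|\leq s^{2/3}$ and $|W|\leq m\leq 200s$. Let $S$ be $S_\tau(W)$ computed in $D$. It lies in the set $S_{\tau+1}(W)$ of $G$, and $W$ is not an $s$-shelf, so $|S|<s$. Let $U$ be the set of vertices of $W$ with at most $\tau$ in-neighbours in $D$ outside $W$. Then $A\subseteq U\cup S$.

Given $D$ and $m$, there are $2^{o(m)}$ choices for $A_0\subseteq L_m(D)$, and these determine $U$ and $S$. If $|U|\leq0.99m$, there are at most $2^{0.99m}$ choices for $A\cap U$. If $|U|>0.99m$, then $D[U]$ has minimum in-degree at least $\delta-1-\tau-0.01m$. In this case Lemma \ref{lem:CH} gives $|A|=\delta\leq0.42m$. The binary entropy of $0.42$ is less than $0.99$, so again there are at most $2^{0.99m}$ choices for $A\cap U$.

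There are at most $2^{0.005m}$ choices for $A\cap S$, and at most $2^{n-1-m}$ choices for $N^+(v)$. So Lemma \ref{lem:delete} applies with $M=\sum_{m\geq d}2^{-0.005m+o(m)}$, and the bound follows.
\end{proof}

\subsection{Successive scales}
Let $\exp_k$ be the $k$-fold iterate of $j\mapsto2^j$, and put $g=\exp_4$. A set $Z$ \emph{shatters} a set $X$ if every subset of $X$ has the form $N^-(z)\cap X$ for some $z\in Z$.

\begin{lem}\label{lem:scales}
For large $j$, each of the following fails with probability at most $2^{-j}$.
\begin{enumerate}
\item $N[L_j]\subseteq L_{j^2}$.
\item If $n>Kj$, then $L_{j^3}\neq L_j$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:thin}, we may restrict attention to $j$-thin graphs.

(1) Suppose that $v\in L_j$ has an in-neighbour outside $L_{j^2}$. Then $D=G-v$ satisfies \eqref{eq:thin}, and $|N_D[N^-(v)]|>j^2$. Apply Lemma \ref{lem:delete} with
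\[
M=\sum_{m>j^2}(2Km+1)^j2^{-m}\leq2^{-j^2/2}.
\]

(2) Suppose that $L_{j^3}=L_j$, and delete $T=L_j$, which has size $t\leq Kj<n$. The remaining graph satisfies \eqref{eq:Z} and has minimum in-degree at least $j^3/2$. Let $\cD$ be the class of graphs with these two properties. Then we may take $M=(2^t\cdot3(eK^2)^j)^t=2^{O(j^2)}$. By Lemma \ref{lem:delete} and Proposition \ref{pro:mindeg}, each value of $t$, including $t=0$, has probability at most $2^{O(j^2)-j^3/4000}$.
\end{proof}

\begin{pro}\label{pro:shatter}
As $j\to\infty$, the probability that $L_{g(j)}$ shatters $L_j$ tends to $1$, uniformly in $n\geq g(j)$.
\end{pro}
\begin{proof}
Put $I=L_j$ and $J=N[N[I]]$. Let $Y$ be the set of vertices outside $J$ with more than $j$ in-neighbours outside $I$. Consider changing the arcs from $I$ to $Y$ arbitrarily.

There is no directed path of length $1$ or $2$ from $Y$ to $I$. The change cannot create one, because changed arcs neither start in $Y$ nor end in $I$. So the graph stays oriented and $\bC_3$-free. Only the in-neighbourhoods of vertices in $Y$ change, and these vertices keep in-degree greater than $j$. So $I$, $J$ and $Y$ are unchanged. It follows that, conditional on $I$, $Y$ and all other arcs, the arcs from $I$ to $Y$ are present independently with probability $1/2$.

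Let $Y'$ be the set of vertices of $Y$ with at most $g(j)/2$ in-neighbours outside $I$. This set is determined by the conditioning. Put $k=2^{j^2}$. If $|I|\leq Kj$ and $|Y'|\geq k/2$, then $Y'\subseteq L_{g(j)}$. In this situation $Y'$ fails to shatter $I$ with conditional probability at most
\[
2^{Kj}(1-2^{-Kj})^{k/2}=o(1).
\]

It remains to check these two bounds on sizes. Put $\ell=j^{3^k}$, so that $K\ell\leq g(j)/2$ for large $j$. With probability $1-o(1)$, the graph $G$ is $j$-thin, Lemma \ref{lem:scales}(1) holds at $j$ and $j^2$, and Lemma \ref{lem:scales}(2) holds at $j^{3^i}$ for every $0\leq i<k$. Then $|I|\leq Kj$, $J\subseteq L_{j^4}$ and $|L_\ell|\geq k$. Every vertex of $L_\ell\setminus L_{j^4}$ lies in $Y'$. Hence $|Y'|\geq k-Kj^4\geq k/2$.
\end{proof}

\section{Failure of the convergence law}\label{sec:nonconv}
For finite definable sets $Z$ and $X$, the statement that $Z$ shatters $X$ is first order. It says that the sets $N^-(z)\cap X$ with $z\in Z$ include $\varnothing$, and are closed under adding one element of $X$.

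\begin{defn}
A vertex $x$ is \emph{rich} if there is a vertex $u$ such that $N^-(u)$ shatters $N^-(x)$, and the whole vertex set shatters $N^-(u)$. A rich vertex is \emph{maximal} if its in-neighbourhood is not properly contained in that of another rich vertex.
\end{defn}
Both notions are first order. If $x$ is rich, with witness $u$, and $X=N^-(x)$, then every family of subsets of $X$ has the form
\[
\{N^-(y)\cap X\mid y\in N^-(u)\cap N^-(z)\}
\]
for some vertex $z$. So first order formul{\ae} can quantify over subsets of $X$, and over families of subsets of $X$.

\begin{lem}\label{lem:rich}
As $d\to\infty$, the following holds with probability tending to $1$, uniformly in $n\geq\exp_{20}(d)$: there is a maximal rich vertex, and every maximal rich vertex has in-degree greater than $d$.
\end{lem}
\begin{proof}
Put $j_1=d^2$, $j_2=g(j_1)^2$, $j_3=g(j_2)$ and $j_4=g(j_3)^2$. For large $d$ we have $g(j_4)\leq\exp_{19}(d)\leq n$. So we may assume that Proposition \ref{pro:shatter} holds at $j_1,\dots,j_4$, and that Lemma \ref{lem:scales}(1) holds at $d$, $g(j_1)$ and $g(j_3)$.

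Choose $x'\in L_{g(j_1)}$ with $L_{j_1}\subseteq N^-(x')$, and $u\in L_{g(j_3)}$ with $L_{j_3}\subseteq N^-(u)$. Then $N^-(x')\subseteq L_{j_2}$, and this set is shattered by $L_{j_3}$, hence by $N^-(u)$. Also $N^-(u)\subseteq L_{j_4}$, and this set is shattered by the whole vertex set. So $x'$ is rich, and a maximal rich vertex exists.

If $x\in L_d$, then $N^-(x)\cup\{x\}\subseteq L_{j_1}\subseteq N^-(x')$. So $x$ is not a maximal rich vertex.
\end{proof}

Define $t_0=0$ and $t_{i+1}=2^{t_i}$. For $m\geq1$, let $\lev(m)$ be the largest $i$ with $t_i<m$. The next lemma is a standard arithmetisation, as in \cite{CHS,SS}.

\begin{lem}\label{lem:arith}
There is a first order formula $\chi(x)$ that holds of a rich vertex $x$ of in-degree $m\geq1$ exactly when $\lev(m)$ is congruent modulo $40$ to one of $0,\dots,19$.
\end{lem}
\begin{proof}
Let $X=N^-(x)$. We may quantify over a linear order on $X$, coded by its family of initial segments. This identifies $X$ with $\{0,\dots,m-1\}$. We may also quantify over a relation $a\mathrel{\epsilon}b$ that implies $a<b$, coded by a family of two-element sets. Call $a$ a \emph{digit} of $b$ if $a\mathrel{\epsilon}b$.

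Require that $0$ have no digits. Require also that the digits of $b+1$ be obtained from those of $b$ by adding the least non-digit of $b$ and removing everything below it. These first order conditions hold exactly when the digits of each $b$ are the positions of the ones in its binary expansion. The partial map $a\mapsto2^a$ is now definable, since $2^a$ is the element whose only digit is $a$.

The set $\{t_0,t_1,\dots\}\cap X$ is the least subset of $X$ containing $0$ and closed under this map. Using the $40$-fold iterate of the map, we likewise define $\{t_0,t_{40},t_{80},\dots\}\cap X$. The formula $\chi$ says that the largest element of the first set is obtained from an element of the second by at most $19$ applications of the map.
\end{proof}

\begin{thm}\label{thm:nonconv}
There is a first order sentence whose probability in $\Forb(\bC_3)$ has limit inferior $0$ and limit superior $1$. The almost sure theory of $\Forb(\bC_3)$ is undecidable.
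\end{thm}
\begin{proof}
Let $\varphi$ say that some maximal rich vertex satisfies $\chi$. Take $n=t_{i+20}=\exp_{20}(t_i)$. By Lemma \ref{lem:rich}, with probability $1-o(1)$ as $i\to\infty$, maximal rich vertices exist and all have in-degree $m$ with $t_i<m<t_{i+20}$. For such $m$ we have $i\leq\lev(m)\leq i+19$. So the probability of $\varphi$ tends to $1$ along $i\equiv0\pmod{40}$, and to $0$ along $i\equiv20\pmod{40}$.

Now let $\sigma$ be a sentence about simple graphs. We can effectively write a sentence $\sigma^*$ saying that, for some rich $x$, some nonempty subset of $N^-(x)$ carries a family of pairs that is a model of $\sigma$. If $\sigma$ has no finite model, then $\sigma^*$ has probability $0$. If $\sigma$ has a finite model, then the probability of $\sigma^*$ tends to $1$, by Lemma \ref{lem:rich} with $d$ tending slowly to infinity. Finite satisfiability for simple graphs is undecidable by Trakhtenbrot's theorem (see \cite[Chapter 9]{lib}), and the second claim follows.
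\end{proof}

\section{Classification and conclusions}\label{sec:main}
\begin{thm}\label{thm:main}
Let $\cF$ be a nonempty set of finite tournaments, each with at least three vertices.
\begin{enumerate}
\item Suppose that some member of $\cF$ of least order $h$ is not $\bC_3$. Then almost all members of $\Forb(\cF)$ are $(h-1)$-partite. The zero-one law holds, with almost sure theory $\operatorname{Th}_{\bK_{h-1}}$.
\item Suppose that $\bC_3\in\cF$, and that the smallest transitive member of $\cF$ is $\bT_{r+1}$, with $r\geq3$. Then almost all members of $\Forb(\cF)$ have a homomorphism to $\bO_r$. The zero-one law holds, with almost sure theory $\operatorname{Th}_{\bO_r}$.
\item In the remaining case, $\Forb(\cF)=\Forb(\bC_3)$. The convergence law fails, and the almost sure theory is undecidable.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $H\neq\bC_3$ be a member of $\cF$ of order $h$. Then
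\[
\Col(\bK_{h-1})\subseteq\Forb(\cF)\subseteq\Forb(H).
\]
By Theorems \ref{thm:template} and \ref{thm:single}, almost all members of the last class lie in the first. The almost sure theory is then given by Lemma \ref{lem:coloured}.

(2) Every nontransitive tournament contains $\bC_3$, so $\Forb(\cF)=\Forb(\{\bC_3,\bT_{r+1}\})$. Apply Theorems \ref{thm:template} and \ref{thm:blocks}, together with Lemma \ref{lem:coloured}.

(3) Here $\cF$ contains $\bC_3$, and every member of $\cF$ is nontransitive. So $\Forb(\cF)=\Forb(\bC_3)$, and Theorem \ref{thm:nonconv} applies.
\end{proof}

When $\cF$ is empty, the zero-one law is the classical one, proved by extension axioms as in \cite{fag}. So $\Forb(\bC_3)$ is the only exception among the Henson classes. Although there are continuum many of these classes, they have only countably many almost sure theories, and each theory is determined by at most two of the forbidden tournaments.

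Cherlin's question also concerns amalgamation classes in other languages, and our results do not decide it in that generality. Two problems closer to the present article remain. The first is to classify limit laws for digraphs defined by finitely many forbidden homomorphisms when double pairs are allowed. The second is to find the least quantifier depth at which convergence fails for $\Forb(\bC_3)$; we have made no attempt to economise in the sentence of Theorem \ref{thm:nonconv}.

\end{document}
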